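\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\bt}{\bar\theta}
\newcommand{\Gp}{G_{\mathrm{per}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title[The liquid drop model with uniform background]{The sharp isoperimetric inequality for the liquid drop model with uniform background}
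\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q10, 49Q20, 35Q70, 53C21, 82D10}
\keywords{liquid drop model, Ohta--Kawasaki energy, nuclear pasta, nonlocal isoperimetric problem, torsional rigidity, Wigner--Seitz approximation}

\begin{document}

\begin{abstract}
We study Gamow's liquid drop model in a uniform neutralizing background. In every dimension and at every volume fraction we find the best constant in the inequality between perimeter and Coulomb energy, over all convex containers and all closed manifolds of nonnegative Ricci curvature. The extremal containers are thin truncated cones. As a consequence, the ground state energy of the infinite three-dimensional system is determined to within $2.3\%$ at all densities, and the spherical Wigner--Seitz approximation is a rigorous lower bound up to the volume fraction $(1+\sqrt6)^{-3}$. We also show that, in an averaged sense, ground states pass from droplet-like to slab-like as the density increases. The main tool is a sharp lower bound for the torsional rigidity of domains of arbitrary shape.
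\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq:problem}
 \inf\bigl\{\E_\gamma(\Om)\colon \Om\subset M,\ |\Om|=\theta|M|\bigr\},
 \qquad \E_\gamma(\Om):=\Per(\Om)+\frac\gamma2\,\D(\Om),
\end{equation}
where $\gamma>0$, $0<\theta<1$, and the Coulomb term is
\[
 \D(\Om):=\int_M|\nabla v_\Om|^2,\qquad -\Delta v_\Om=\chi_\Om-\theta,\qquad \int_Mv_\Om=0 .
\]
The \emph{container} $M$ has dimension $d\geq2$. It is either a bounded convex open subset of $\R^d$, or a closed connected Riemannian manifold with $\Ric\geq0$, such as a flat torus. In the first case $\Per$ is the relative perimeter in $M$ and $v_\Om$ satisfies the Neumann condition. We write $\bt:=1-\theta$ throughout.

\medskip

The problem originates in Gamow's model of the nucleus \cite{Ga}. For an isolated drop in $\R^3$, Chodosh and Gianocca \cite{CG} have recently proved that the ball is the minimizer up to a critical mass, and that no minimizer exists beyond it. A larger mass can be held together by an attractive background. Alama, Bronsard, Choksi and Topaloglu \cite{ABCT} showed that a potential $-Z|x|^{-p}$ with $0<p<1$, which is the field of a diffuse opposite charge, restores existence, and they described the pattern of distant droplets that forms as $Z\to0$. Problem \eqref{eq:problem} asks what happens when the background is uniform and not weak.

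The expected answer goes back to Ravenhall, Pethick and Wilson \cite{RPW} and to Hashimoto, Seki and Yamada \cite{HSY} for the ``nuclear pasta'' in the crust of a neutron star, and to Ohta and Kawasaki \cite{OK} for diblock copolymers. As $\theta$ grows from $0$ to $\frac12$, droplets should give way to cylinders and then to slabs. This prediction comes from comparing a few trial shapes, usually in the \emph{Wigner--Seitz approximation}, which replaces the periodic cell by a round one. The mathematical difficulty is to prove a lower bound that applies to every shape.

The scaling of the minimal energy follows from interpolation inequalities \cite{Ch,KO,CiOt}, and the energy is known to be uniformly distributed \cite{ACO}. Sharp results concern the two ends of the range of densities. For the dilute regime see \cite{CP,KMN,EFK,FLS}, and \cite{Cry} for crystallization in the plane. At $\theta=\frac12$, Reggiani \cite{Re} has proved that slabs are optimal for $d\leq7$; a calibration approach to lamellar minimizers, which also considers unequal volumes, is given in \cite{Cal}. At intermediate densities there is no small parameter, and the expected minimizers are not explicit.

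\medskip

Our main result gives the best lower bound that holds in all containers, at every density and in every dimension. Let $\kappa:=(d-1)/d$ and
\begin{equation}\label{eq:tau}
 \tau(x):=\int_0^1 t^2\Bigl(1-\frac x\kappa(1-t)\Bigr)^{-2\kappa}dt,\qquad x\leq\kappa .
\end{equation}
For $0<\theta\leq\frac12$ put
\begin{equation}\label{eq:G}
 \Psi_\theta(x):=\theta\,\tau(x)+\bt\,\tau\bigl(-\bt x/\theta\bigr),\qquad
 G_d(\theta):=\min_{0\leq x\leq\kappa}\Psi_\theta(x),
\end{equation}
and let $G_d(\theta):=G_d(\bt)$ for $\theta>\frac12$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $0<\theta<1$. For every container $M$ and every measurable $\Om\subset M$ with $|\Om|=\theta|M|$,
\begin{equation}\label{eq:main}
 Q(\Om):=\frac{\Per(\Om)^2\,\D(\Om)}{\theta^2\bt^2\,|M|^3}\ \geq\ G_d(\theta).
\end{equation}
For every $d$ and every $\theta$, the constant $G_d(\theta)$ is the infimum of $Q(\Om)$ over all convex $M\subset\R^d$ and all such $\Om$.
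\end{theorem}

The number $\Psi_\theta(x)$ is the value of $Q$ for an infinitely thin truncated cone cut by a cross-section, and $x$ fixes the position of the vertex. The endpoint $x=0$ corresponds to slabs, for which $Q=\frac13$. The endpoint $x=\kappa$ corresponds to a complete cone or, equivalently, to a ball in a concentric spherical cell. Cones are familiar as extremals of local inequalities under convexity or curvature bounds \cite{KLS,Mi}. The usual reduction to thin pieces is not available for \eqref{eq:main}, because cutting the container into neutral pieces \emph{increases} the Coulomb energy.

The quotient $Q$ is scale invariant. By the arithmetic--geometric mean inequality, \eqref{eq:main} gives
\begin{equation}\label{eq:lower}
 \frac{\E_\gamma(\Om)}{|M|}\geq\frac32\bigl(\gamma\theta^2\bt^2Q(\Om)\bigr)^{1/3}
 \geq\underline e(\theta):=\frac32\bigl(\gamma\theta^2\bt^2G_d(\theta)\bigr)^{1/3},
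\end{equation}
with equality in the first step when $\Per(\Om)=\gamma\D(\Om)$. Hence $\underline e(\theta)$ is exactly the infimum of the energy per unit volume over all containers.

The case of physical interest is the torus $\T_L:=\R^3/L\mathbb Z^3$ with $L\to\infty$. Let $e(\theta)$ be the limit of the minimal energy per unit volume, which exists by \cite{ACO} (see also \cite{FLS}).

\begin{theorem}\label{thm:energy}
Let $d=3$. For every $0<\theta<1$,
\[
 \underline e(\theta)\leq e(\theta)\leq1.023\,\underline e(\theta).
\]
If $\theta\leq\theta_3:=(1+\sqrt6)^{-3}=0.02436\ldots$, then $1.023$ may be replaced by $1.0012$, and $\underline e$ is the spherical Wigner--Seitz energy
\begin{equation}\label{eq:WS}
 \underline e(\theta)=\frac32\,\theta\Bigl(\frac{9\gamma}5\bigl(2-3\theta^{1/3}+\theta\bigr)\Bigr)^{1/3}.
\end{equation}
\end{theorem}

The upper bound is obtained from balls, cylinders and slabs. So no configuration, periodic or not, improves on these three candidates by more than $2.3\%$ at any density. For $\gamma=4\pi$, the right side of \eqref{eq:WS} begins with $3(9\pi/5)^{1/3}(\theta-\frac12\theta^{4/3})$. The first coefficient is the minimal energy per unit volume of an isolated drop found in \cite{CG}. The second is what the asymptotic expansion of Frank, Lewin and Seiringer \cite{FLS} yields together with the jellium bound of Lieb and Narnhofer \cite{LN}. Our proof uses none of these results, and the bound has no error term. It also justifies the assumption of radial symmetry that is made inside a Wigner--Seitz cell.

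\begin{corollary}\label{cor:cell}
Let $d=3$, $\theta\leq\theta_3$, and $\gamma R^3=15/(2-3\theta^{1/3}+\theta)$. If $M$ is a ball of radius $\theta^{-1/3}R$, then the concentric ball of radius $R$ is a global minimizer of \eqref{eq:problem}.
\end{corollary}

We turn to the shape of minimizers. It was proposed in \cite{RPW} to describe a pasta phase by a continuous ``dimensionality'', running from $3$ for droplets to $1$ for slabs. The following definition gives this idea a meaning for sets of any shape. Here $H$ is the sum of the principal curvatures of the reduced boundary $\partial^*U$, positive for a ball.

\begin{definition}\label{def:dim}
The \underline{torsion function} of an open set $U$ is the solution $u\in H^1_0(U)$ of $-\Delta u=1$. We put
\[
 T(U):=\int_Uu=\int_U|\nabla u|^2,\qquad
 h(U):=\frac1{\Per(U)}\int_{\partial^*U}H\,|\nabla u| ,
\]
and call $k(U):=1/(1-h(U))$ the \underline{dimensionality} of $U$.
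\end{definition}

Since $\int_{\partial^*U}|\nabla u|=|U|$, the number $h(U)$ is an average of the mean curvature, multiplied by the length $|U|/\Per(U)$. On the product of a $j$-dimensional ball of radius $R$ with a flat factor, $H=(j-1)/R$ and $|\nabla u|=R/j$. Thus any disjoint union of balls, of round cylinders, or of slabs in a flat $3$-torus has dimensionality $3$, $2$, or $1$, respectively.

\begin{theorem}\label{thm:shape}
Let $\Om_L$ minimize \eqref{eq:problem} in $\T_L$. For each $\theta$ below, all limit points of $k(\Om_L)$ as $L\to\infty$ lie in $[k_-,k_+]$:
\[
\begin{array}{c|cccccccc}
 \theta&0.02&0.05&0.1&0.2&0.3&0.4&0.45&0.5\\ \hline
 k_+&3&3&3&3&2.8&1.9&1.4&1\\
 k_-&2.8&2.5&2.1&1.4&1.1&1&1&1
\end{array}
\]
\end{theorem}

The table samples an inequality, \eqref{eq:window} below, that holds for every $\theta\leq\frac12$. Ground states are more curved than cylinders at $\theta=0.1$, strictly between balls and slabs at $\theta=0.3$, and flatter than cylinders at $\theta=0.4$. This is an averaged form of the predicted sequence of phases. We do not prove that ground states are periodic, and we do not expect $e(\theta)=\underline e(\theta)$ for $\theta\neq\frac12$.

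\medskip

These results rest on the following inequality, which involves no Coulomb term. Regular sets are defined in Definition~\ref{def:regular}. They include all smooth domains, and both phases of any minimizer of \eqref{eq:problem} in a closed manifold.

\begin{theorem}\label{thm:torsion}
Let $U$ be a regular open set in a closed connected manifold of dimension $d$ with $\Ric\geq0$. Then $h(U)\leq\kappa$, that is, $k(U)\leq d$, and
\begin{equation}\label{eq:torsion}
 T(U)\geq\tau\bigl(h(U)\bigr)\,\frac{|U|^3}{\Per(U)^2}.
\end{equation}
\end{theorem}

Equality holds for balls and for slabs. As $\tau$ is increasing and $\tau(0)=\frac13$, this refines P\'olya's inequality $T\geq|U|^3/(3\Per(U)^2)$ for convex sets \cite{Po}. It requires neither convexity nor a sign of $H$.

To prove Theorem~\ref{thm:main} we integrate the Euler--Lagrange equation against the gradients of the torsion functions of \emph{both} phases and apply \eqref{eq:torsion} to each. The idea of weighting this equation by the gradient of an auxiliary potential comes from \cite{CG}, where the capacitary potential is used. The proof of Theorem~\ref{thm:torsion} belongs to the tradition of divergence identities built on Bochner's formula \cite{We,AM}, and annular model solutions of the torsion problem are used for comparison in \cite{ABM}. What is needed here is a vector field that is exact on a prescribed truncated cone and whose boundary flux is \emph{affine} in $|\nabla u|$ and $H|\nabla u|$. We obtain it by superposing the dilates of the cone.

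\section{Model cells and the torsion function}

This section contains the proof of Theorem~\ref{thm:torsion}. We begin with the properties of $\tau$. Let $f(x):=x(x/\kappa-1)$.

\begin{lemma}\label{lem:tau}
The function $\tau$ is positive, increasing, strictly convex and $C^1$ on $(-\infty,\kappa]$, with $\tau(\kappa)=d/(d+2)$ and $\tau'(\kappa)=d^2/(d+2)$. For $x<\kappa$ it is smooth, and
\begin{gather}
 f\tau'+(2x-3)\tau=-1,\label{eq:ode1}\\
 f\tau''+(2x+2x/\kappa-4)\tau'+2\tau=0,\label{eq:ode2}\\
 x\tau''+2\tau'>0,\qquad (1-x)\tau'\leq\tau.\label{eq:signs}
\end{gather}
As $x$ decreases from $0$ to $-\infty$, $x^2\tau'(x)$ increases strictly from $0$ to $(d-1)/(d-2)$, read as $+\infty$ if $d=2$.
\end{lemma}

\begin{proof}
Let $w(t)=1-\frac x\kappa(1-t)$, so that $w\geq t$. Then
\begin{equation}\label{eq:tauprime}
 \tau'(x)=2\int_0^1t^2(1-t)\,w^{-1-2\kappa}\,dt,
\end{equation}
and the first assertions follow. Since $t=w-(1-x/\kappa)(1-t)$,
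\[
 1=\int_0^1\frac{d}{dt}\bigl(t^3w^{-2\kappa}\bigr)dt
  =3\tau-2x\int_0^1t^3w^{-1-2\kappa}dt=(3-2x)\tau-f\tau' .
\]
This is \eqref{eq:ode1}, and \eqref{eq:ode2} is its derivative. For $x=-\kappa\ell<0$, a change of variables in \eqref{eq:tauprime} gives
\[
 x^2\tau'(x)=2\kappa^2\int_0^\ell\Bigl(1-\frac s\ell\Bigr)^2\frac{s\,ds}{(1+s)^{1+2\kappa}} .
\]
The right side has positive derivative in $\ell$ and the stated limit. This proves $x\tau''+2\tau'>0$ for $x<0$, and for $x\geq0$ that inequality is clear. Finally, \eqref{eq:ode2} can be written as $2\tau-2(1-x)\tau'=(1-x/\kappa)(x\tau''+2\tau')$.
\end{proof}

Minimizers may be singular when $d\geq8$, so we work in the following class. For $d\leq7$ only the case $S=\emptyset$ will be needed.

\begin{definition}\label{def:regular}
An open set $U$ in a closed connected manifold $M$ is \underline{regular} if $\partial U$ is a disjoint union $\Sigma\cup S$, where:
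\begin{enumerate}
\item $\Sigma$ is a nonempty $C^{2,\alpha}$ hypersurface of finite area and bounded mean curvature, and $U$ lies locally on one side of it;
\item $S$ is closed and $\mathcal H^{d-2}(S)=0$;
\item every point of $\partial U$ that is nearest to some point of $U$ belongs to $\Sigma$.
\end{enumerate}
\end{definition}

For the rest of this section, $U$ is regular, $\Ric\geq0$, $u$ is the torsion function of $U$, and $g:=|\nabla u|$. Then $u$ is positive and smooth in $U$ and of class $C^2$ up to $\Sigma$. By Hopf's lemma $g>0$ on $\Sigma$. Where $g>0$ we set $\nu:=-\nabla u/g$ and $H:=\dive\nu$; on $\Sigma$ these are the outer normal and the mean curvature. Let $\nabla^\top$ be the part of the gradient orthogonal to $\nu$. We have
\begin{equation}\label{eq:bochner}
 \partial_\nu g=1-Hg,\qquad
 g\Delta g\geq|\nabla^2u|^2-|\nabla g|^2\geq\frac{(Hg)^2}{d-1}+|\nabla^\top g|^2 .
\end{equation}
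The identity is the equation $\dive(g\nu)=1$. The first inequality is Bochner's formula. The second holds because $\nabla^2u\,\nu=-\nabla g$, while the restriction of $\nabla^2u$ to $\nu^\perp$ has trace $-Hg$.

\begin{lemma}\label{lem:parts}
The function $g$ is bounded, and $\nabla^2u\in L^2(U)$. Moreover, let $Y\in L^2(U)$ be a vector field, continuous on $U\cup\Sigma$, with $Y\cdot\nu$ bounded on $\Sigma$. If $\dive Y\leq F$ in the sense of distributions in $U$, with $F$ bounded, then
\[
 \int_\Sigma Y\cdot\nu\leq\int_UF .
\]
\end{lemma}

\begin{proof}
Let $\varrho=\dist(\cdot,\partial U)$ and $K=\sup_\Sigma|H|$. By (iii) and the Laplacian comparison theorem, $\Delta\varrho\leq K$ in $U$ in the sense of distributions. Let $\varphi''+K\varphi'=-1$ with $\varphi(0)=\varphi'(\operatorname{diam}M)=0$. Then $\varphi'\geq0$ and $-\Delta\varphi(\varrho)\geq1$, so $u\leq\varphi(\varrho)\leq C\varrho$. Interior gradient estimates now show that $g$ is bounded.

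By (ii) there are Lipschitz functions $0\leq\zeta_j\leq1$, vanishing near $S$, with $\zeta_j\to1$ off $S$ and $\|\nabla\zeta_j\|_{L^2}\to0$. Test $\dive Y\leq F$ with $\zeta_j^2\min\{(u/t-1)_+,1\}$ and let $t\to0$. This gives
\begin{equation}\label{eq:cutoff}
 \int_\Sigma\zeta_j^2\,Y\cdot\nu\leq\int_U\bigl(\zeta_j^2F+2\zeta_j\,Y\cdot\nabla\zeta_j\bigr).
\end{equation}
So far we have only used that $Y$ is continuous and $F$ is locally bounded on $U\cup\Sigma$. We may therefore take $Y=-\nabla^2u\,\nabla u$ and $F=-|\nabla^2u|^2$. Then $Y\cdot\nu=g(Hg-1)$ is bounded, and Young's inequality bounds $\int_U\zeta_j^2|\nabla^2u|^2$ uniformly in $j$. Hence $\nabla^2u\in L^2(U)$. The last assertion follows by letting $j\to\infty$ in \eqref{eq:cutoff}.
\end{proof}

In particular, the choice $Y=\pm\nabla u$ gives $\int_\Sigma g=|U|$.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Both claims are invariant under scaling of the metric, so we assume that $|U|=\Per(U)$.

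\medskip
\noindent{\bf Step 1:} {\sl The bound $h(U)\leq\kappa$.}
Consider Weinberger's function $\Phi=g^2+\frac2du$ (see \cite{We}), and let $B=\nabla^2u+\frac1d\,\mathrm{Id}$. Then $\nabla\Phi=2B\nabla u$ and $\Delta\Phi\geq2|B|^2$, so
\[
 \Delta\sqrt\Phi\geq\frac{|B|^2}{\Phi^{1/2}}-\frac{|B\nabla u|^2}{\Phi^{3/2}}\geq0,
 \qquad|\nabla\sqrt\Phi|\leq|B| .
\]
On $\Sigma$ we have $\partial_\nu\sqrt\Phi=\kappa-Hg$. Lemma~\ref{lem:parts} with $Y=-\nabla\sqrt\Phi$ gives $h(U)\leq\kappa$.

\medskip
\noindent{\bf Step 2:} {\sl The model cell and its dilates.}
Fix $x_0<\kappa$. For $0\leq m\leq1$ let $w(m)=1-\frac{x_0}\kappa(1-m)>0$ and
\[
 \bar g(m)=m\,w(m)^{-\kappa},\qquad
 \bar u(m)=\int_m^1t\,w(t)^{-2\kappa}dt,\qquad
 \xi(m)=\frac{x_0m}{w(m)} .
\]
These are the values of $g$, $u$ and $Hg$ in a truncated cone with a Dirichlet condition at one end and a Neumann condition at the other; $m$ is the fraction of the volume counted from the Neumann end. Direct differentiation gives
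\begin{equation}\label{eq:model}
 -m\bar u'=\bar g^2,\qquad -m\bar g'=(\xi-1)\bar g,\qquad -m\xi'=f(\xi).
\end{equation}
As $\xi$ lies between $0$ and $x_0$, the function $\bar g$ increases from $0$ to $1$, while $\bar u$ decreases to $0$. Hence
\[
 (\rho,m)\longmapsto(u,g)=\bigl(\rho^2\bar u(m),\ \rho\,\bar g(m)\bigr)
\]
is a bijection from $(0,\infty)\times[0,1]$ onto $[0,\infty)^2\setminus\{0\}$. Its Jacobian $\rho^2(2\bar u\bar g'-\bar u'\bar g)$ is positive. We may thus regard $\rho$, $m$ and $\xi$ as smooth functions of $(u,g)$. For fixed $u>0$, both $m$ and $\rho$ increase with $g$, because $\bar u(m)/\bar g(m)^2=u/g^2$ and $\rho^2=u/\bar u(m)$.

For a function $F(u,g)$, let $\dot F:=-m\,\partial_mF$, the derivative being taken at fixed $\rho$. By \eqref{eq:model},
\[
 \dot F=g^2F_u+(\xi-1)gF_g,\qquad\dot\rho=0,\qquad\dot\xi=f(\xi).
\]
In particular, \eqref{eq:ode1} gives
\begin{equation}\label{eq:theta}
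 \bigl(g^2\tau(\xi)\bigr)^{\textstyle\cdot}=g^2\bigl(\tau(\xi)-1\bigr).
\end{equation}

\medskip
\noindent{\bf Step 3:} {\sl Two coefficients.}
If $u<r^2\bar u(0)$, let $g_r(u)$ and $\tau_r(u)$ be the values of $g$ and $\tau(\xi)$ at the point of the curve $\{\rho=r\}$ with first coordinate $u$. Otherwise set $g_r(u)=0$ and $\tau_r(u)=1$. Then $g_r(u)$ is nondecreasing in $r$. By \eqref{eq:theta}, the continuous function $g_r^2\tau_r$ is Lipschitz in $u$, with $\partial_u(g_r^2\tau_r)=\tau_r-1$ except at $u=r^2\bar u(0)$. Define the $C^1$ functions
\begin{equation}\label{eq:ab}
 a(u,g):=\frac{g^2\tau(\xi)}{\rho^3}+\int_1^\rho g_r(u)^2\,\tau_r(u)\,\frac{3\,dr}{r^4},
 \qquad b(u,g):=\frac{g^3\tau'(\xi)}{\rho^3}.
\end{equation}
We claim that, for $u,g>0$,
\begin{gather}
 a-\dot a\leq g^2,\label{eq:c0}\\
 g^2a_g+\dot b=b\,\bigl(1+\xi-2\xi/\kappa+g\xi_g\bigr),\label{eq:c1}\\
 b+gb_g\geq\frac b{d-1}+gb_g\geq0.\label{eq:c2}
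\end{gather}

Since $\rho^{-3}+\int_1^\rho3r^{-4}dr=1$, we have
\[
 \dot a=g^2\Bigl(\frac{\tau(\xi)}{\rho^3}+\int_1^\rho\tau_r\frac{3\,dr}{r^4}-1\Bigr),
 \qquad
 a-\dot a=g^2-\int_1^\rho\bigl(g^2-g_r^2\bigr)\tau_r\frac{3\,dr}{r^4}.
\]
The last integral is nonnegative whether $\rho\geq1$ or $\rho<1$, because $g=g_\rho(u)$. This proves \eqref{eq:c0}.

When $a$ is differentiated in $g$, the two terms containing $\rho_g$ cancel. Thus
\[
 g^2a_g=\frac{2g^3\tau(\xi)}{\rho^3}+b\,g\xi_g,\qquad
 \dot b=\frac{g^3}{\rho^3}\bigl(3(\xi-1)\tau'(\xi)+f(\xi)\tau''(\xi)\bigr),
\]
and \eqref{eq:c1} reduces to \eqref{eq:ode2}.

For \eqref{eq:c2}, note that $1-\frac{\xi(m)}\kappa(1-t)=w(mt)/w(m)$ and $\kappa(3+\frac1{d-1})=1+2\kappa$. Formula \eqref{eq:tauprime} therefore gives
\[
 g^{\frac1{d-1}}\,b=2(\rho m)^{\frac1{d-1}}\int_0^mt^2\Bigl(1-\frac tm\Bigr)w(t)^{-1-2\kappa}dt .
\]
This increases with $\rho$ and $m$, hence with $g$ at fixed $u$. Since $b\geq0$, \eqref{eq:c2} follows.

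\medskip
\noindent{\bf Step 4:} {\sl The vector field.}
We now evaluate $\rho,\xi,a,b$ at the torsion function of $U$ and the length of its gradient. On $\{g>0\}$ set
\[
 \delta:=Hg-\xi,\qquad Z:=(1-\xi)\nu-\nabla g=\delta\nu-\nabla^\top g,\qquad
 Y:=ag\,\nu+bZ .
\]
By \eqref{eq:bochner}, every function $F(u,g)$ satisfies $g\,\partial_\nu F=-\dot F-\delta gF_g$ and $\nabla^\top F=F_g\nabla^\top g$. Hence
\begin{align*}
 \dive(ag\nu)&=a-\dot a-\delta ga_g,\\
 g\,\nabla b\cdot Z&=-\delta\dot b-gb_g\bigl(\delta^2+|\nabla^\top g|^2\bigr),\\
 g\dive Z&\leq(1-\xi)(\xi+\delta)+f(\xi)+\delta g\xi_g-\frac{(\xi+\delta)^2}{d-1}-|\nabla^\top g|^2\\
 &=\delta\bigl(1+\xi-2\xi/\kappa+g\xi_g\bigr)-\frac{\delta^2}{d-1}-|\nabla^\top g|^2,
\end{align*}
where we used $\frac1{d-1}=\frac1\kappa-1$. In $\dive Y$ the terms linear in $\delta$ cancel by \eqref{eq:c1}. With \eqref{eq:c0} and \eqref{eq:c2} we obtain
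\begin{equation}\label{eq:divY}
 \dive Y\leq a-\dot a-\Bigl(\frac b{d-1}+gb_g\Bigr)\frac{\delta^2}g-(b+gb_g)\frac{|\nabla^\top g|^2}g\leq g^2 .
\end{equation}

\medskip
\noindent{\bf Step 5:} {\sl Integration.}
Since $g\leq\rho$ and $g_r\leq r$, we have $|a|\leq C(1+\rho^{-1})$ and $b\leq Cg/\rho$. So $|Y|\leq C(1+g+|\nabla^2u|)$, and $Y\in L^2(U)$. On compact subsets of $U$ the function $\rho$ is bounded away from zero, and there $|Y|\leq Cg$. Thus $Y$ extends continuously by zero to the critical set of $u$.

The inequality $\dive Y\leq g^2$ then holds in the sense of distributions in all of $U$. Indeed, multiply a test function by $\min\{(g/\varepsilon-1)_+,1\}$. The resulting error is at most $C|\{\varepsilon<g<2\varepsilon\}|$, which tends to zero with $\varepsilon$.

On $\Sigma$ we have $m=1$, $\rho=g$ and $\xi=x_0$, and also $g_r(0)=r$ and $\tau_r(0)=\tau(x_0)$. So $a=(3-2/g)\tau(x_0)$ and $b=\tau'(x_0)$ there, and
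\[
 Y\cdot\nu=\tau(x_0)(3g-2)+\tau'(x_0)(Hg-x_0).
\]
Since $\int_\Sigma g=|U|=\Per(U)$, Lemma~\ref{lem:parts} gives
\[
 T(U)=\int_Ug^2\geq\Per(U)\,\bigl[\tau(x_0)+\tau'(x_0)\bigl(h(U)-x_0\bigr)\bigr].
\]
Letting $x_0\uparrow h(U)$ proves \eqref{eq:torsion}.
\end{proof}

\section{The sharp inequality}

Passing to the complement of $\Om$ does not change $Q$, so we assume from now on that $\theta\leq\frac12$. We write $G=G_d$ and $\Gamma(\theta):=\theta^2\bt^2G(\theta)$. Let $x_\theta$ be the minimizer in \eqref{eq:G}, and let $z_\theta:=-\bt x_\theta/\theta$. We first study this one-dimensional problem.

\begin{lemma}\label{lem:G}
There is $\theta_d\in[0,\frac12)$, positive if and only if $d\leq3$, such that:
\begin{enumerate}
\item $x_\theta=\kappa$ for $\theta\leq\theta_d$, and $\theta^2\tau'(x_\theta)=\bt^2\tau'(z_\theta)$ for $\theta\geq\theta_d$;
\item $\theta\tau'(x_\theta)\leq\bt\,G(\theta)$ for all $\theta\leq\frac12$;
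\item for $\theta<\theta_d$,
\[
 \frac{\theta\,\Gamma'(\theta)}{2\,\Gamma(\theta)}=1+\kappa-\frac{\theta\,\tau(\kappa)}{\bt\,G(\theta)};
\]
\item $G$ is concave on $(0,\frac12]$, and so is $\theta\mapsto\Psi_\theta(x)$ for each $x\in[0,\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi_\theta$ is strictly convex, and $\theta\Psi_\theta'(x)=\theta^2\tau'(x)-\bt^2\tau'(-\bt x/\theta)$. In particular $\Psi_\theta'(0)\leq0$. Hence $\Psi'_\theta(x_\theta)\leq0$, with equality unless $\Psi_\theta'(\kappa)<0$. The sign of $\Psi_\theta'(\kappa)$ is that of
\begin{equation}\label{eq:thetad}
 \kappa^2\tau'(\kappa)-z^2\tau'(z),\qquad z=-\kappa\bt/\theta .
\end{equation}
By Lemma~\ref{lem:tau}, this quantity is strictly increasing in $\theta$ and positive at $\theta=\frac12$. Its limit as $\theta\to0$ is $\frac{(d-1)^2}{d+2}-\frac{d-1}{d-2}$, which is negative exactly when $d\leq3$. This proves (i).

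By \eqref{eq:signs}, and since $\bt^2\tau'(z_\theta)\geq\theta^2\tau'(x_\theta)$,
\[
 G\geq\theta(1-x_\theta)\tau'(x_\theta)+\bt(1-z_\theta)\tau'(z_\theta)
 \geq\theta^2\tau'(x_\theta)\Bigl(\frac{1-x_\theta}\theta+\frac{1-z_\theta}{\bt}\Bigr).
\]
The last bracket equals $1/(\theta\bt)$, which gives (ii).

For $\theta<\theta_d$ we have $G=\theta\tau(\kappa)+\bt\tau(z)$ with $z$ as in \eqref{eq:thetad}, and $\bt\,dz/d\theta=f(z)$. Using \eqref{eq:ode1} at $z$, and $(3-2\kappa)\tau(\kappa)=1$, we find
\[
 \frac\theta2\,G'=\theta(1-z)\tau(z)-\theta(1-\kappa)\tau(\kappa)
 =\Bigl(\kappa+\frac\theta\bt\Bigr)G-\frac\theta\bt\,\tau(\kappa),
\]
and (iii) follows. Finally, with $z=-\bt x/\theta$,
\[
 \partial_\theta^2\Psi_\theta(x)=-x\theta^{-3}\bigl(z\tau''(z)+2\tau'(z)\bigr)\leq0 .
\]
This proves (iv), since a minimum of concave functions is concave.
\end{proof}

Next we recall the regularity of a minimizer $\Om$ of \eqref{eq:problem} in a closed manifold. Since $\D$ is Lipschitz with respect to the $L^1$ distance, $\Om$ is an almost minimizer of the perimeter. Hence $\Sigma=\partial^*\Om$ is a $C^{1,\alpha}$ hypersurface, and the singular set $\overline\Sigma\setminus\Sigma$ is closed, is empty for $d\leq7$, and has dimension at most $d-8$ otherwise. See \cite{AFM} and \cite[Chapters 21, 26, 28]{Maggi}, and \cite{Mo} for the Riemannian setting. On $\Sigma$ the Euler--Lagrange equation \cite{CS}
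\begin{equation}\label{eq:EL}
 H+\gamma v_\Om=\lambda
\end{equation}
holds with a constant $\lambda$. As $v_\Om\in C^{1,\alpha}(M)$, the mean curvature is bounded and $\Sigma$ is of class $C^{2,\alpha}$. At a boundary point that is touched by a ball from either side, every tangent cone is area minimizing and lies in a half-space. It is therefore flat, and the point lies in $\Sigma$. Thus the open representatives $U_1$ of $\Om$ and $U_2$ of $M\setminus\Om$ are both regular.

The following lemma is where the Coulomb term meets Theorem~\ref{thm:torsion}.

\begin{lemma}\label{lem:EL}
Let $M$ be a closed container and let $\Om$ minimize \eqref{eq:problem}. Put $P=\Per(\Om)$, $Q=Q(\Om)$, $\beta=\gamma\D(\Om)/P$, $x_i=h(U_i)$, and $s=-(\bt x_1+\theta x_2)$. Then $0\leq s<\beta$, and
\begin{gather}
 \theta\tau(x_1)+\bt\tau(x_2)\leq Q\,(1-s/\beta),\label{eq:two}\\
 \frac{\lambda|\Om|}P\leq x_1+\beta-\beta\,\frac{\theta\,\tau(x_1)}{\bt\,Q}.\label{eq:one}
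\end{gather}
\end{lemma}

\begin{proof}
Write $v=v_\Om$, $\D=\D(\Om)$ and $T_i=T(U_i)$, and let $u_i$ be the torsion function of $U_i$, extended by zero. Lemma~\ref{lem:parts} applied to $\pm(u_i\nabla v-v\nabla u_i)$ gives
\[
 \int_\Sigma v\,|\nabla u_i|=\int_{U_i}(v+u_i\Delta v).
\]
Here $\int_{U_1}v=\D=-\int_{U_2}v$, while $\Delta v=-\bt$ in $U_1$ and $\Delta v=\theta$ in $U_2$. The mean curvature of $\partial^*U_2$ is $-H$. Integrating \eqref{eq:EL} against $|\nabla u_1|$ and $|\nabla u_2|$, we get
\begin{equation}\label{eq:tested}
 \lambda\theta|M|=Px_1+\gamma(\D-\bt T_1),\qquad
 -\lambda\bt|M|=Px_2+\gamma(\D-\theta T_2).
\end{equation}
Eliminating $\lambda$ yields
\begin{equation}\label{eq:s}
 \frac s\beta=1-\frac{\bt^2T_1+\theta^2T_2}\D
 =\frac1\D\int_M\bigl|\nabla(v-\bt u_1+\theta u_2)\bigr|^2 ,
\end{equation}
so $0\leq s<\beta$. By Theorem~\ref{thm:torsion},
\[
 \frac{\bt^2T_1}\D\geq\frac{\theta\tau(x_1)}Q,\qquad
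 \frac{\theta^2T_2}\D\geq\frac{\bt\tau(x_2)}Q .
\]
Inserting these bounds into \eqref{eq:s} and into the first identity of \eqref{eq:tested} gives \eqref{eq:two} and \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first three steps $M$ is closed, and we scale it so that $|M|=1$.

\medskip
\noindent{\bf Step 1:} {\sl A coercive problem.}
The infimum of $Q$ need not be attained, so we perturb an exponent. We also let the volume vary. Fix $0<\theta_0\leq\frac12$ and $0<\beta<1$, and consider
\[
 \mathcal R_\beta(\Om):=\frac{\Per(\Om)^2\,\D(\Om)^\beta}{\Gamma(|\Om|)},
 \qquad\theta_0\leq|\Om|\leq\tfrac12,
\]
where $\D(\Om)$ is computed with $\theta=|\Om|$. For $\phi=\chi_\Om-\theta$ one has $\|\phi-e^{t\Delta}\phi\|_{L^1}\leq C\sqrt t\,\Per(\Om)$; see \cite{Le}. Hence, for all $t>0$,
\[
 \theta\bt=\int_M\phi\,(\phi-e^{t\Delta}\phi)+\int_M\phi\,e^{t\Delta}\phi
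 \leq C\sqrt t\,\Per(\Om)+t^{-1}\D(\Om).
\]
This gives the classical bound $\Per(\Om)^2\D(\Om)\geq c>0$, and so $\mathcal R_\beta(\Om)\geq c'\Per(\Om)^{2-2\beta}$. By compactness in $BV$, $\mathcal R_\beta$ has a minimizer $\Om_\beta$.

Let $\theta=|\Om_\beta|$, $P=\Per(\Om_\beta)$, $\D=\D(\Om_\beta)$ and $\gamma=\beta P/\D$. For every $\Om$ of volume $\theta$, the inequality $t-1\geq\log t$ gives
\[
 \frac{\E_\gamma(\Om)-\E_\gamma(\Om_\beta)}P\geq\log\frac{\Per(\Om)}P+\frac\beta2\log\frac{\D(\Om)}\D\geq0 .
\]
So $\Om_\beta$ minimizes \eqref{eq:problem}, and Lemma~\ref{lem:EL} applies with this value of $\beta$.

\medskip
\noindent{\bf Step 2:} {\sl The minimizer satisfies $Q\geq\beta G(\theta)$.}
Suppose first that $\theta\geq\theta_d$. By Lemma~\ref{lem:G}(i) and (ii),
\[
 \mu:=\frac\theta\bt\,\tau'(x_\theta)=\frac\bt\theta\,\tau'(z_\theta)\leq G .
\]
The tangent lines of $\tau$ at $x_\theta$ and $z_\theta$, together with $\bt x_\theta+\theta z_\theta=0$, give
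\[
 \theta\tau(x_1)+\bt\tau(x_2)\geq G-\mu s\geq G(1-s).
\]
By \eqref{eq:two} the left side is at most $Q(1-s)$. As $s<1$, we conclude that $Q\geq G$.

Now suppose that $\theta<\theta_d$. Then $\theta<\frac12$, and we are free to increase the volume. Move a small piece of $\Sigma$ outward with normal speed $\eta\geq0$, where $\int_\Sigma\eta=1$. Because $v_{\Om_\beta}$ has mean zero, the first variation of $\D$ is $2\int_\Sigma v_{\Om_\beta}\eta$. By \eqref{eq:EL}, the first variation of $\frac12\log\mathcal R_\beta$ is then $\lambda/P-\Gamma'/(2\Gamma)$, and it must be nonnegative. Lemma~\ref{lem:G}(iii) gives
\[
 \frac{\lambda\theta}P\geq1+\kappa-\frac{\theta\tau(\kappa)}{\bt G}\geq1+x_1-\frac{\theta\tau(x_1)}{\bt G}.
\]
The second inequality holds because $x_1\leq\kappa$ and $\theta\tau'\leq\theta\tau'(\kappa)\leq\bt G$, by Lemma~\ref{lem:G}(ii). Comparison with \eqref{eq:one} yields
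\[
 \frac{\theta\tau(x_1)}{\bt}\Bigl(\frac\beta Q-\frac1G\Bigr)\leq\beta-1<0,
\]
so that $Q\geq\beta G$.

\medskip
\noindent{\bf Step 3:} {\sl Closed containers.}
By the Poincar\'e inequality, $\D(\Om)\leq C_M$ for all $\Om$. So Step 2 shows that every $\Om$ with $\theta_0\leq|\Om|\leq\frac12$ satisfies
\[
 \mathcal R_\beta(\Om)\geq\mathcal R_\beta(\Om_\beta)\geq\beta\,\D(\Om_\beta)^{\beta-1}\geq\beta\,C_M^{\beta-1}.
\]
Letting $\beta\to1$ with $\Om$ fixed proves \eqref{eq:main}.

\medskip
\noindent{\bf Step 4:} {\sl Convex containers.}
Let $M\subset\R^d$ be convex. By approximation, we may assume that $\Om=M\cap A$, where $A$ is a polyhedral set none of whose faces lies in a supporting hyperplane of $M$. Choose a smooth convex function $\varphi_\varepsilon\geq0$ that vanishes on $M$ and exceeds $\varepsilon^2$ outside the $\varepsilon$-neighborhood of $M$. Set
\[
 M_\varepsilon=\{(y,t)\in\R^d\times\R\colon\varphi_\varepsilon(y)+t^2=\varepsilon^2\},
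 \qquad\Om_\varepsilon=M_\varepsilon\cap(A\times\R).
\]
Then $M_\varepsilon$ is a smooth closed convex hypersurface, so $\Ric\geq0$. It contains the two flat copies $M\times\{\pm\varepsilon\}$. Surface area is continuous on compact convex sets. Applied to the body bounded by $M_\varepsilon$, and to its sections by the hyperplanes that contain the faces of $A\times\R$, this gives
\[
 |M_\varepsilon|\to2|M|,\qquad\theta_\varepsilon:=|\Om_\varepsilon|/|M_\varepsilon|\to\theta,
 \qquad\Per(\Om_\varepsilon)\to2\Per(\Om).
\]
Up to an error $o(1)$ in $L^2$, the function $\chi_{\Om_\varepsilon}-\theta_\varepsilon$ equals $\chi_\Om-\theta$ on the two flat copies and zero elsewhere. The manifolds $M_\varepsilon$ have bounded diameter, so they satisfy a uniform Poincar\'e inequality \cite{LY}. Therefore
\[
 \D(\Om_\varepsilon)=\int_{M_\varepsilon}v_{\Om_\varepsilon}(\chi_{\Om_\varepsilon}-\theta_\varepsilon)
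 \leq\bigl(\sqrt{2\D(\Om)}+o(1)\bigr)\sqrt{\D(\Om_\varepsilon)} .
\]
Hence $Q(\Om)\geq\limsup Q(\Om_\varepsilon)\geq G(\theta)$, by Step 3 and the continuity of $G$.

\medskip
\noindent{\bf Step 5:} {\sl Sharpness.}
Given $0<x\leq\kappa$, let $r_0^d=1-x/\kappa$ and $r_1^d=1+\bt x/(\theta\kappa)$, and put
\[
 M=\{(r,y)\in\R\times\R^{d-1}\colon r_0<r<r_1,\ |y|<\varepsilon r\},\qquad\Om=M\cap\{r<1\}.
\]
Then $M$ is convex and $|\Om|=\theta|M|$. Moreover $|M|=P\ell$, where $P=\Per(\Om)$ and $\ell=(r_1^d-r_0^d)/d$. Let
\[
 F(r)=\int_{r_0}^r(\chi_{\{t<1\}}-\theta)\,t^{d-1}dt,\qquad X=F(r)\,r^{-d}\,(r,y).
\]
The field $X$ has divergence $\chi_\Om-\theta$ and no flux through $\partial M$. So
\[
 \D(\Om)\leq\int_M|X|^2\leq(1+\varepsilon^2)P\int_{r_0}^{r_1}F^2r^{1-d}dr
 =(1+\varepsilon^2)P\ell^3\theta^2\bt^2\,\Psi_\theta(x),
\]
where we substituted $t=F(r)/(\theta\bt\ell)$ on each side of $r=1$. Thus $Q(\Om)\leq(1+\varepsilon^2)\Psi_\theta(x)$. Let $\varepsilon\to0$ and take the infimum over $x$.
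\end{proof}

\section{The limit $L\to\infty$}

In this section $d=3$. With $y=(1-\frac32x)^{1/3}$, the integrals \eqref{eq:tau} and \eqref{eq:tauprime} are
\begin{equation}\label{eq:tau3}
 \tau(x)=\frac35\,\frac{1+3y+6y^2+5y^3}{(1+y+y^2)^3},\qquad
 \tau'(x)=\frac9{10}\,\frac{2+8y+5y^2}{(1+y+y^2)^4}.
\end{equation}
At $z=-\kappa\bt/\theta$ we have $y=\theta^{-1/3}$, and \eqref{eq:thetad} equals $\frac65y^2(5+2y-y^2)(1+y+y^2)^{-2}$. This vanishes at $y=1+\sqrt6$, so the constant $\theta_3$ of Lemma~\ref{lem:G} is the one in Theorem~\ref{thm:energy}. The values of $\Psi_\theta(\kappa)$ in dimensions three and two are
\[
 W_3(\theta)=\frac{9\theta}{5\bt^2}\bigl(2-3\theta^{1/3}+\theta\bigr),\qquad
 W_2(\theta)=\frac\theta{\bt^2}\Bigl(\log\frac1\theta-1+\theta\Bigr).
\]
Both are concave by Lemma~\ref{lem:G}(iv). Since $G=W_3$ on $(0,\theta_3]$, we obtain \eqref{eq:WS}.

\begin{proof}[Proof of Corollary~\ref{cor:cell}]
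For concentric balls the potential is radial, and the integral in Step 5 above, with $r_0=0$, gives $Q=W_3(\theta)=G(\theta)$. The choice of $R$ means that $\Per=\gamma\D$. So both inequalities in \eqref{eq:lower} are equalities.
\end{proof}

Let $\Gp(\theta)$ be the infimum of $Q$ over all sets of volume fraction $\theta$ in all flat $3$-tori. The next lemma collects standard facts about periodic trial states.

\begin{lemma}\label{lem:limit}
We have $e(\theta)=\frac32(\gamma\theta^2\bt^2\Gp(\theta))^{1/3}$. Minimizers $\Om_L$ in $\T_L$ satisfy $Q(\Om_L)\to\Gp(\theta)$ and $\gamma\D(\Om_L)/\Per(\Om_L)\to1$. For $\theta\leq\frac12$,
\begin{equation}\label{eq:trial}
 \Gp(\theta)\leq\min\Bigl\{W_3(\theta)+0.0252\,\frac{\theta^{4/3}}{\bt^2},\
 W_2(\theta)+0.0025\,\frac\theta{\bt^2},\ \frac13\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
With $\beta=\gamma\D(\Om)/\Per(\Om)$, every set satisfies
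\[
 \frac{\E_\gamma(\Om)}{|M|}=\frac{1+\beta/2}{\beta^{1/3}}\bigl(\gamma\theta^2\bt^2Q(\Om)\bigr)^{1/3}.
\]
The first factor has its unique minimum $\frac32$ at $\beta=1$, and it diverges at $0$ and $\infty$. Any periodic set can be dilated so that $\beta=1$. It can then be made $L\mathbb Z^3$-periodic by a linear map that tends to the identity as $L\to\infty$. This proves the first two assertions.

Equally spaced slabs have $Q=\frac13$. For a lattice of disjoint balls or round cylinders, the mean value property expresses $\D$ through the regular part at the origin of the periodic Green function. The results for the body-centered cubic and the hexagonal lattice are
\[
 Q=\frac{9\theta}{5\bt^2}\bigl(2-c_3\theta^{1/3}+\theta\bigr)\qquad\text{and}\qquad
 Q=\frac\theta{\bt^2}\Bigl(\log\frac1\theta-c_2+\theta\Bigr).
\]
Here $c_3=\frac{10}3(\frac3{4\pi})^{1/3}|\zeta_{\rm BCC}(1)|>2.986$, where $\zeta_{\rm BCC}(1)=-1.4442\ldots$ is the jellium energy of that lattice (see \cite{FLS}). Likewise $c_2=\log(2\sqrt3\,\pi|\eta(e^{i\pi/3})|^4)-\frac12>0.9975$, where $\eta$ is Dedekind's function (see \cite{ChOs}). This gives \eqref{eq:trial}.
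\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The lower bound is \eqref{eq:lower}. For $\theta\leq\theta_3$, \eqref{eq:trial} gives
\[
 \frac{\Gp}G\leq1+\frac{0.014\,\theta^{1/3}}{2-3\theta^{1/3}+\theta}<1.0036<1.0012^3 .
\]

On $[0.02,0.5]$, concavity reduces the claim to a few evaluations of elementary functions. The six values of $\theta$ in the table below divide this range into six intervals. On the first three we use the first bound in \eqref{eq:trial}, with $W_3$ replaced by its tangent at $0.03$, $0.07$ and $0.16$, respectively. On the next two we use the second bound, with $W_2$ replaced by its tangent at $0.25$ and $0.35$. On the last we use $\frac13$. This gives a convex majorant of $\Gp$ on each interval. The last row of the table bounds the majorants on the intervals adjacent to the given point.
\[
\begin{array}{c|cccccc}
 \theta&0.02&0.05&0.1&0.2&0.3&0.35\\ \hline
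 x&2/3&0.657&0.624&0.532&0.407&0.329\\
 G(\theta)\geq&0.0451&0.0941&0.1559&0.2409&0.2940&0.3115\\
 \text{majorants}\leq&0.0463&0.0975&0.1647&0.2574&0.3120&0.3334
\end{array}
\]
The first bound on $G$ comes from $G=W_3$. The others follow from \eqref{eq:tau3} at the listed $x$, through the inequality
\[
 G(\theta)\geq\Psi_\theta(x)-\frac{15}{7\theta}\,\Psi_\theta'(x)^2,
\]
which holds because $\Psi_\theta''\geq\theta\tau''(0)=7\theta/30$ on $[0,\kappa]$.

In each column the ratio of the last two entries is less than $1.0704<1.023^3$. At $\theta=\frac12$, both $G$ and the majorant equal $\frac13$. On each interval the majorant minus $1.0704\,G$ is convex by Lemma~\ref{lem:G}(iv), and it is negative at the endpoints. Hence $\Gp\leq1.023^3\,G$ throughout.
\end{proof}

It remains to prove the bounds on the dimensionality.

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Apply Lemma~\ref{lem:EL} to $\Om_L$. The pairs $(x_1,x_2)$ stay bounded, since $x_i\leq\kappa$ and $s<\beta\to1$. Let $q\geq\Gp(\theta)$. By \eqref{eq:two} and Lemma~\ref{lem:limit}, every limit point lies in the convex set $\{x_1,x_2\leq\kappa,\ \bt x_1+\theta x_2\leq0\}$ and satisfies
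\begin{equation}\label{eq:window}
 F(x_1,x_2):=\theta\tau(x_1)+\bt\tau(x_2)-q\,(\bt x_1+\theta x_2)\leq q .
\end{equation}
If $\theta=\frac12$, take $q=\frac13$. Since $\tau(x)>\frac13+\frac x6$ for $x\neq0$, \eqref{eq:window} forces $x_1=x_2=0$.

For the other densities, let $\widetilde F(x_1)$ be the minimum of $F$ over the admissible $x_2$. This is a convex function. Put $x_\pm=1-1/k_\pm$ and $\mu_-=(\bt/\theta)\,\tau'(-\bt x_-/\theta)$. If $\mu_-\leq q$ and $x_1\geq x_-$, then $F$ is nonincreasing in $x_2$ on the admissible range. In that case $\widetilde F=\Psi_\theta$ on $[x_-,\kappa]$. The following values of $q$ are allowed by \eqref{eq:trial}, and the other entries come from \eqref{eq:tau3}:
\[
\begin{array}{c|ccccccc}
 \theta&0.02&0.05&0.1&0.2&0.3&0.4&0.45\\ \hline
 q&0.0454&0.0948&0.1587&0.2538&0.3101&1/3&1/3\\
 \mu_-\leq&0.043&0.081&0.128&0.233&0.298&0.25&0.204\\
 \Psi_\theta(x_-)\geq&0.0455&0.0954&0.1593&0.257&0.316&1/3&1/3\\
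 \Psi_\theta(x_+)\geq&&&&&0.313&0.334&0.334
\end{array}
\]
In each column $\mu_-\leq q$, $x_-<x_\theta\leq x_+$, and $\widetilde F(x_\theta)=G(\theta)<q\leq\widetilde F(x_-)$. By convexity, $\widetilde F>q$ to the left of $x_-$. In the last three columns the same argument gives $\widetilde F>q$ to the right of $x_+$, while in the first four $x_+=\kappa$. So \eqref{eq:window} implies $x_-\leq x_1\leq x_+$, which is the assertion.
\end{proof}

\end{document}
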